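\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Arc}{\operatorname{Arc}}

\title{Welschinger invariants of descendant type\\ via blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shustin proved that the signed count of real rational curves on a real del Pezzo surface, tangent with prescribed orders to generic arcs, is an invariant if each real arc has order $1$ or $3$. We give a short proof, valid for all odd orders, and so confirm his conjecture. The proof writes the count as an explicit linear combination of ordinary Welschinger invariants of a blow-up of the surface.
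\end{abstract}

\section*{Introduction}

Welschinger \cite{We} showed that real rational curves through fixed points of a real rational symplectic four-manifold, counted with suitable signs, give a deformation invariant. For del Pezzo surfaces, Shustin \cite[Theorem 1]{Sh} extended this to curves with prescribed contact with fixed smooth arcs. His proof classifies the degenerations that occur in codimension one (singular branches, multiple covers, reducible curves, nodal surfaces) and crosses each wall, in part by tropical methods. Non-reduced degenerations restrict it to real arcs of order at most $3$, and \cite[Conjecture 1]{Sh} predicts that every odd order is allowed.

In this note we prove both the theorem and the conjecture (Theorem \ref{t1} in Section \ref{s1}) without studying any of these walls. We replace an arc of order $s$ by $s$ close points on it and blow them up. A branch having contact $d$ with the arc can be moved through any $d$ of these points. It therefore contributes the $d$-th elementary symmetric polynomial to the generating function of the Welschinger invariants of the blow-up. At the $s$-th roots of unity, only $d=s$ survives. The resulting formula (Theorem \ref{t2}) does not involve the arcs, and both invariance statements follow from it. Apart from basic facts on pseudo-holomorphic spheres, we quote only Welschinger's theorem, in the case with no constraints.

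The closest earlier work is that of McDuff and Siegel \cite{MS}. Extending a formula of Gathmann \cite{Ga}, they push point constraints together and compute complex counts with local tangencies recursively from Gromov--Witten invariants of blow-ups. From them we take this idea, the use of curves with several branches at one point, and the use of almost complex structures that are integrable near the constraints, which goes back to \cite{CM}. For $s=2$ the count of nearby curves is the Abramovich--Bertram--Vakil formula \cite{AB,Va}; see \cite{BP,IKS2} for its real versions and \cite{Br} for its inversion by an alternating sum. What we add is the real count for every $s$ and its inversion by roots of unity. Section \ref{s4} contains two computations.

\section{Invariants}\label{s1}

Fix a real del Pezzo surface $X$, a connected component $F$ of $\R X\neq\emptyset$, a conjugation-invariant class $\varphi\in H_2(X\setminus F;\Z/2)$, and a real nef and big divisor class $D$. Let $\bk=(k_1,\dots,k_r)$ and $\bl=(l_1,\dots,l_m)$ be possibly empty sequences of positive integers, with all $k_i$ odd. Put $n=r+2m$ and $(s_1,\dots,s_n)=(\bk,\bl,\bl)$, and assume that
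$$N:=s_1+\dots+s_n=-DK_X-1 .$$

A smooth $s$-arc is the $s$-jet of a smooth curve germ. Let $\Arc$ be the irreducible variety of collections $\bal=(\alpha_1,\dots,\alpha_n)$, where $\alpha_i$ is a smooth $s_i$-arc in $X$ and the centers $z_1,\dots,z_n$ are distinct. Call $\bal$ \emph{real} if $\alpha_1,\dots,\alpha_r$ are real and centered in $F$, and $\alpha_{i+m}=\overline\alpha_i$ for $r<i\le r+m$. Real collections are Zariski dense in $\Arc$. By \emph{generic} we mean lying in the Zariski open set of Proposition \ref{alg} below.

Call $f:\PP^1\to X$ \emph{$F$-real} if, after a reparametrization, it commutes with complex conjugation and sends $\R\PP^1$ to $F$. If $f$ is also an immersion, let $C_\pm$ be its restrictions to the two components of $\PP^1\setminus\R\PP^1$, and set
$$W_\varphi(f)=(-1)^{C_+\circ C_-+C_+\circ\varphi}.$$
For a nodal curve, $C_+\circ C_-$ is congruent modulo $2$ to the number of solitary nodes. Following \cite{Sh}, for a generic real $\bal$ we put
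$$W(X,D,F,\varphi,(\bk,\bl),\bal)=\sum W_\varphi(f).$$
The sum is over the isomorphism classes of $F$-real holomorphic immersions $f$ of class $D$, with marked points $p_1,\dots,p_n$ compatible with conjugation, such that $f(p_i)=z_i$ and $f^*\alpha_i\ge s_ip_i$ for all $i$.

\begin{theorem}\label{t1}
(1) The number $W(X,D,F,\varphi,(\bk,\bl),\bal)$ is the same for all generic real $\bal$.

(2) It is also the same for two tuples $(X,D,F,\varphi)$ and $(X',D',F',\varphi')$ that are deformation equivalent through smooth real rational surfaces.
\end{theorem}

For $\max k_i\le3$ this is \cite[Theorem 1]{Sh}. We derive it from the following form of Welschinger's theorem.

\medskip
\noindent{\bf(W)} {\it Let $Y$ be a closed real rational symplectic four-manifold, $G$ a component of $\R Y$, $\psi\in H_2(Y\setminus G;\Z/2)$ an invariant class, and $A\in H_2(Y;\Z)$ a class with $c_1(A)=1$. Take a generic tame almost complex structure for which the conjugation is antiholomorphic. Then the $G$-real pseudo-holomorphic spheres of class $A$ are nodal and finite in number. The sum of their signs $W_\psi$ is independent of the almost complex structure and is invariant under real symplectic deformations.}
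\medskip

The original statement is \cite[Theorem 2.1]{We}. The refinement by $(G,\psi)$ comes from \cite{IKS1} and is stated in this generality in the introduction of \cite{BP}, where the class is written as $\psi+[\R Y\setminus G]$.

Let $\pi:Y\to X$ be the blow-up at $N$ distinct points $z_{ij}$, $1\le i\le n$, $1\le j\le s_i$, with $z_{ij}\in F$ for $i\le r$ and $z_{i+m,j}=\overline z_{ij}$ for $r<i\le r+m$. Denote the exceptional curves by $E_{ij}$. Give $Y$ an anti-invariant K\"ahler form, put $G=\R Y\cap\pi^{-1}(F)$, and let $\psi$ be the lift of $\varphi$, defined by a cycle that avoids the $z_{ij}$. Let $\ba=(a_{ij})$ run over the arrays of non-negative integers with
$$\sum_{j=1}^{s_i}a_{ij}=s_i\quad(1\le i\le n),\qquad a_{i+m,j}=a_{ij}\quad(r<i\le r+m).$$
The class $D_\ba=\pi^*D-\sum a_{ij}E_{ij}$ has $c_1(D_\ba)=1$, so (W) assigns to it an integer $W(Y,D_\ba)$.

\begin{theorem}\label{t2}
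Put $\zeta_i=\exp(2\pi\sqrt{-1}/s_i)$. For every generic real $\bal$,
\begin{equation}\label{main}
W(X,D,F,\varphi,(\bk,\bl),\bal)=(-1)^{l_1+\dots+l_m-m}\sum_{\ba}W(Y,D_\ba)\prod_{i=1}^{r+m}\prod_{j=1}^{s_i}\zeta_i^{\,ja_{ij}} .
\end{equation}
\end{theorem}

\section{Deformation and degeneration of curves tangent to arcs}\label{s2}

In this section $n\ge1$. Choose small balls around the $z_i$ with disjoint closures, and coordinates $x,y$ centered at each $z_i$ in which $\alpha_i$ is represented by the disc $\Lambda_i=\{y=0\}$. Let $U$ be the union of the balls. Except in Section \ref{s22}, the collection $\bal$ is real and these choices respect conjugation.

Fix an anti-invariant K\"ahler form $\omega$ on $X$, and let $J_0$ be the complex structure of $X$. Let $\cJ$ be the space of smooth $\omega$-tame almost complex structures that equal $J_0$ on $U$ and make the conjugation antiholomorphic. A \emph{$J$-sphere} is a non-constant $J$-holomorphic map $\PP^1\to X$, taken up to reparametrization. It is \emph{simple} if it is not a multiple cover, and \emph{real} if its image is invariant. For a simple real sphere the conjugation lifts uniquely to $\PP^1$, and the lift varies continuously. So the $F$-real simple spheres form an open and closed subset of the real ones.

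For a simple $J$-sphere $f$, put $P(f)=f^{-1}\{z_1,\dots,z_n\}$ and $d_p=\ord_p(y\circ f)$ for $p\in P(f)$. Set
$$(f\cdot\Lambda_i)=\sum_{f(p)=z_i}d_p,\qquad (f\cdot\alpha_i)=\min\{(f\cdot\Lambda_i),\,s_i+1\}.$$
The second number depends on $\Lambda_i$ only through $\alpha_i$. Let $\cC(J)$ be the set of simple $J$-spheres of class $D$ with $(f\cdot\Lambda_i)=s_i$ for all $i$. Let $\cC^1(J)\subset\cC(J)$ consist of those with a single branch at each $z_i$. We shall need the following condition on $J$:
\begin{equation}\label{star}
\sum_{i=1}^n(f\cdot\alpha_i)\le c_1(f)-1\quad\text{for every simple $J$-sphere }f .
\end{equation}

\subsection{Auxiliary statements}

We use Gromov compactness and the elementary theory of $J$-spheres \cite{McS}. We also use automatic regularity \cite{HLS}, in the following form. Near an immersed sphere $f$ with $c_1(f)\ge1$ in an almost complex four-manifold, the spheres form a manifold of real dimension $2c_1(f)-2$, which varies smoothly with $J$. Its tangent vectors at $f$ are sections of the normal bundle, and a non-zero one has only isolated zeros, all of positive index.

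\begin{lemma}\label{sign}
(1) The sign $W_\varphi$ is locally constant on $F$-real immersed spheres, also when the almost complex structure varies.

(2) Pass to the strict transform under a blow-up of points in $U$. For a pair of conjugate points the sign is unchanged. For a point of $F$ it is multiplied by $(-1)^b$, where $b$ is the number of branches of $C_+$ at that point.
\end{lemma}

\begin{proof}
(1) Perturb $f$ equivariantly near $C_+\cap C_-$ to make these intersections transverse. The non-real ones come in pairs, so $C_+\circ C_-\equiv C_+\circ\R X\pmod 2$. Along $\R\PP^1$ the normal derivative of $f$ is non-zero and anti-invariant. Hence a fixed collar in the open half of $\PP^1$ is mapped off $\R X$ by all equivariant maps $C^1$-close to $f$. So $C_+\circ\R X$ is locally constant modulo $2$, and so is $C_+\circ\varphi$.

(2) Blowing up a point at which $C_\pm$ have $b_\pm$ branches lowers $C_+\circ C_-$ by $b_+b_-$. Conjugate points give equal products, and $b_+=b_-=b$ at a real point. The number $C_+\circ\varphi$ does not change.
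\end{proof}

\begin{lemma}\label{local}
Let $J\in\cJ$ and let $f\in\cC(J)$ be an immersion. Let $J'\in\cJ$ be close to $J$. For each $i$ and each $p\in f^{-1}(z_i)$, let $Z_p$ be an effective divisor of degree $d_p$ on $\Lambda_i$, close to $d_pz_i$. Then a fixed small neighborhood of $f$ contains exactly one $J'$-sphere $f'$ whose branch near $p$ cuts out $Z_p$ for every $p$. It depends continuously on $J'$ and the $Z_p$. If $f$ is $F$-real, then $f'$ is $F$-real if and only if $Z_{\overline p}=\overline Z_p$ for all $p$.
\end{lemma}

\begin{proof}
The $J$-spheres near $f$ form a manifold of real dimension $2N$. The divisors cut out by their branches, written as monic polynomials in $x$, define a smooth map $\Phi$ to $\prod_p\C^{d_p}=\C^N$. Let $\sigma\in\ker d_f\Phi$. Let $h$ be an equation of the branch of $f$ at $p$, and $\dot h$ its variation along $\sigma$. Then $\dot h(x,0)$ is divisible by $h(x,0)$, that is, $\dot h\in(h,y)$. Hence $dh(\sigma)=-\dot h\circ f$ vanishes at $p$ to order at least $d_p$. So $\sigma$ has at least $N$ zeros, whereas the normal bundle has degree $N-1$. Thus $\sigma=0$, and the implicit function theorem applies. The last claim follows from uniqueness.
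\end{proof}

\begin{lemma}\label{compact}
Let $J_\nu\to J$ in $\cJ$, where $J$ satisfies (\ref{star}). Let $g_\nu$ be stable $J_\nu$-holomorphic maps of genus zero and class $D$, without marked points. Suppose that $g_\nu$ meets each $\Lambda_i$ with total multiplicity at least $s_i$ within distance $\eps_\nu\to0$ of $z_i$. Then a subsequence consists of simple spheres and converges smoothly to an element of $\cC(J)$. If $g_\nu\in\cC^1(J_\nu)$, the limit lies in $\cC^1(J)$.
\end{lemma}

\begin{proof}
Take a Gromov limit, and write its cycle as $f_1+\dots+f_e$ with simple spheres $f_c$, repetitions allowed. We claim that $\sum_c(f_c\cdot\alpha_i)\ge s_i$. This is clear if some $f_c$ contains $\Lambda_i$. Otherwise, take a small closed disc in $\Lambda_i$ around $z_i$ that meets the limit nowhere else. For large $\nu$ it has the same intersection number with $g_\nu$ as with the limit, and all these intersections are positive. This proves the claim. Now (\ref{star}) gives
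$$N\le\sum_{c,i}(f_c\cdot\alpha_i)\le\sum_c(c_1(f_c)-1)=N+1-e .$$
So $e=1$ and $f_1\in\cC(J)$. There is thus no bubbling, and the convergence is smooth. Finally, a zero of order $s_i$ of the holomorphic functions $y\circ g_\nu$ persists in the limit.
\end{proof}

\subsection{Curves and generic arcs on a del Pezzo surface}\label{s22}

Part (1) below adapts the specialization to a cubic used in \cite[Section 4]{GP}. Part (2) is the classical count of zeros of a first order deformation. For curves with one branch at each center, both are also contained in \cite[Section 2.2]{Sh}, which we do not use.

\begin{proposition}\label{alg}
For all $\bal$ in a non-empty Zariski open subset of $\Arc$,

(1) the structure $J_0$ satisfies (\ref{star});

(2) every element of $\cC^1(J_0)$ is an immersion.
\end{proposition}

\begin{proof}
(1) If (\ref{star}) fails, there are a class $D'$, a rational curve $C\in|D'|$, and integers $0\le b_i\le s_i+1$ such that $\sum b_i=-D'K_X$ and $(C\cdot\alpha_i)\ge b_i$. Since $-K_X$ is ample, only finitely many $(D',b_1,\dots,b_n)$ can occur. Fix one, and allow $C$ to be the image cycle of any stable map of genus zero and class $D'$. These cycles form a projective variety, so the $\bal$ that admit such a $C$ form a closed subset of $\Arc$.

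It remains to find one $\bal$ outside this subset. Take a smooth elliptic curve $E\in|-K_X|$ and let all the arcs lie along $E$. Since some $b_i>0$, we can choose the centers so that $\sum b_iz_i\not\sim D'|_E$. A cycle $C$ as above does not contain $E$, so it would cut out exactly $\sum b_iz_i$ on $E$. This is impossible.

(2) The collections for which (2) fails form a constructible set. Suppose that it is dense. By generic smoothness, over some ball $B\subset\Arc$ on which (1) holds there is a holomorphic family of non-immersions $f\in\cC^1(J_0)$, whose branches at $p_i=f^{-1}(z_i)$ have constant multiplicities $\mu_i$. A tangent vector $v$ to $B$ gives a section
$$\theta_v=\partial_vf\wedge df\in H^0(\PP^1,f^*K_X^{-1}\otimes K_{\PP^1})$$
of a line bundle of degree $N-1$. It vanishes at the critical points of $f$ and is unaffected by local reparametrizations of the family. Take a parameter $t$ centered at $p_i$ throughout the family. Then $\theta_v=\dot xy'-\dot yx'$, where the dot is $\partial_v$ and the prime is $\partial_t$.

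We move only $\alpha_1$, with a parameter $\tau$. For $i>1$ we then have $x=O(t^{\mu_i})$ and $y=O(t^{s_i})$ for all $\tau$, so
$$\ord_{p_i}\theta_v\ge s_i+\mu_i-1\qquad(i>1).$$
Write $s=s_1$ and $\mu=\mu_1$. First let $v$ slide $\alpha_1$ along $\Lambda_1$. At $p_1$ we have $x=\tau+O(t^\mu)$ and $y=O(t^s)$, and $y$ has order exactly $s$. Hence $\ord_{p_1}\theta_v=s-1$. By degree, the divisor of $\theta_v$ is
$$Z=(s-1)p_1+\sum_{i>1}s_ip_i .$$
So $\mu_i=1$ for $i>1$, and $f$ has no critical point other than $p_1$. Therefore $\mu\ge2$, and $z_1$ is a singular point of the image of $f$.

Replacing $x$ by $x+y$ if necessary, assume that $\ord_{p_1}(x\circ f)=\mu$. Define $j\ge0$ by $j\mu<s\le(j+1)\mu$, and let $w$ be tangent to the family of arcs $\{y=\tau x^j\}$ centered at $x=0$. At $p_1$,
$$\theta_w=-x^jx'+O(t^{s+\mu-1}),$$
which has order exactly $(j+1)\mu-1\ge s-1$. So $\theta_w$ is non-zero and vanishes on $Z$, and $\theta_{v-\lambda w}=0$ for some $\lambda\in\C$. The vector $v-\lambda w$ moves the $x$-coordinate of $z_1$.

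Thus at every point of $B$ the kernel of $\theta$ contains a vector that moves $z_1$. On an open set where this kernel has constant rank, choose a holomorphic field of such vectors. Along an integral curve, the map $(\tau,t)\mapsto f_\tau(t)$ has rank one. So the image of $f_\tau$ is a fixed reduced curve with a moving singular point, which is absurd.
\end{proof}

\subsection{Curves and arcs for a generic almost complex structure}

Proposition \ref{alg}(2) says nothing about curves with several branches at a center. We make these immersed by a small change of $J_0$ outside $U$, using the usual transversality argument (cf.\ \cite[Chapter 3]{McS}, \cite[Section 1]{We}, \cite{CM}).

\begin{proposition}\label{gen}
Arbitrarily close to $J_0$ there is a $J\in\cJ$ that satisfies (\ref{star}) and for which every element of $\cC(J)$ is an immersion.
\end{proposition}

\begin{proof}
Let $J$ range over Floer's separable Banach manifold of smooth perturbations of $J_0$ in $\cJ$. We treat non-real and real simple spheres separately. In the real case we fix the involution of $\PP^1$ and take all sections and marked data equivariant. Put $\kappa=2$ in the non-real case and $\kappa=1$ in the real case.

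Let $f$ be a simple $J$-sphere and $P\subset f^{-1}(U)$ a finite set. Since $f$ does not lie in $\overline U$, there is a disc $\Omega\subset\PP^1$ of injective points that is embedded off $\overline U$ and off its own conjugate image. In the non-real case we also take $f(\Omega)$ disjoint from the whole conjugate curve. Then $J$ can be varied freely near $f(\Omega)$.

Near $P$ the linearized operator $D_f$ is the ordinary $\overline\partial$. So for every $M\ge0$ it is a Cauchy--Riemann operator on $f^*TX\otimes\mathcal O(-M\sum_{p\in P}p)$. On this bundle the operator
\begin{equation}\label{univ}
(\sigma,\dot J)\longmapsto D_f\sigma+\tfrac12\dot J\circ df\circ J_{\PP^1}
\end{equation}
is onto. Indeed, its image is closed. An element annihilating the image solves the adjoint equation and vanishes on $\Omega$, so it is zero by unique continuation.

The case $M=0$ shows that the pairs $(f,J)$ form a Banach manifold. Next, given holomorphic $(M-1)$-jets of sections at $P$, extend them to a smooth section $\sigma_0$ that is holomorphic near $P$. Since $D_f\sigma_0$ vanishes near $P$, we can cancel it by (\ref{univ}) without changing the jets. Hence evaluation of the holomorphic jets of $f$ at $P$ is a submersion on this Banach manifold.

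Now assign to each marked point $p$ a center $z_i$ and positive integers $\mu_p,d_p$, and impose
$$\ord_p(x\circ f)\ge\mu_p,\qquad\ord_p(y\circ f)\ge d_p .$$
There are countably many choices of such data and of the class of $f$. By the Sard--Smale theorem, for a generic $J$ all the resulting spaces of marked simple spheres are cut out transversally. So at each of their points the first order deformations, modulo reparametrization, form a space of real dimension
\begin{equation}\label{dim}
\kappa\Big(c_1(f)-1-\sum_pd_p-\sum_p(\mu_p-1)\Big).
\end{equation}
In particular this number is non-negative, and so no branch lies in a disc $\Lambda_i$.

Given a simple $J$-sphere $f$, take $P=P(f)$, with $\mu_p$ the multiplicity and $d_p$ the contact order of the branch at $p$. Non-negativity of (\ref{dim}) gives (\ref{star}). If $f\in\cC(J)$, then $\sum d_p=c_1(f)-1$. So all $\mu_p=1$, and $f$ has no non-trivial first order deformation. Suppose that $f$ has a critical point $q\notin P$. Take a meromorphic vector field $\xi$ on $\PP^1$ whose only pole is a simple one at $q$; in the real case take an invariant one, with simple poles at $q$ and its conjugate. Then $df(\xi)$ is a smooth element of $\ker D_f$ (see \cite[Section 1.2.2]{We}). Near $P$ it is an infinitesimal reparametrization, so it preserves the imposed conditions when each $p$ moves with velocity $-\xi(p)$. It is non-trivial because $\xi$ has a pole. This is a contradiction.
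\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

{\bf(1) Theorem \ref{t2} implies Theorem \ref{t1}.} The admissible configurations $(z_{ij})$ form a connected space, since $F$ and $X\setminus\R X$ are connected manifolds of dimension at least two. In a deformation of $X$, an equivariant trivialization carries such a configuration along. In both situations the blow-ups form a smooth family of real rational surfaces. This family has a smooth family of anti-invariant K\"ahler forms with prescribed ends: such forms exist locally in the parameter by the Kodaira--Spencer stability theorem, and on each fiber they form a convex set. By (W), the numbers $W(Y,D_\ba)$ are therefore independent of the $z_{ij}$ and invariant under deformation of $(X,D,F,\varphi)$. So is the right-hand side of (\ref{main}).

It remains to prove (\ref{main}) for one convenient choice of the $z_{ij}$. We shall use the following observation. \emph{Any real tame structure for which all stable maps of genus zero and class $D_\ba$ are immersed spheres computes $W(Y,D_\ba)$.} Indeed, by automatic regularity and Gromov compactness, these spheres correspond bijectively and equivariantly to those of a nearby generic structure. The signs agree by Lemma \ref{sign}(1), whose proof applies equally to $Y$.

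In steps (2)--(4) we assume that $n\ge1$ and fix a generic real $\bal$.

\medskip
\noindent{\bf(2) Passing to a generic $J$.} By Proposition \ref{alg}, the curves that define the left-hand side of (\ref{main}) are exactly the $F$-real elements of $\cC^1(J_0)$, and their marked points are uniquely determined. The set $\cC^1(J_0)$ is compact by Lemma \ref{compact} and discrete by Lemma \ref{local}, hence finite. For $J$ close to $J_0$, Lemma \ref{local} with $Z_{p_i}=s_iz_i$ gives exactly one element of $\cC^1(J)$ near each element of $\cC^1(J_0)$. By Lemma \ref{compact} there are no others. This bijection preserves $F$-reality and signs, so
\begin{equation}\label{one}
W(X,D,F,\varphi,(\bk,\bl),\bal)=\sum_{F\text{-real }f\in\cC^1(J)}W_\varphi(f).
\end{equation}
Fix such a $J$ as in Proposition \ref{gen}. By the same two lemmas, $\cC(J)$ is a finite set of immersions.

\medskip
\noindent{\bf(3) Curves on the blow-up.} Take $z_{ij}=(j\eps,0)\in\Lambda_i$ with a small $\eps>0$. Since $J=J_0$ on $U$, it lifts to a structure $J_Y$ on $Y$. The standard K\"ahler form of the blow-up can be taken equal to $\pi^*\omega$ outside $\pi^{-1}(U)$, and then it tames $J_Y$.

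Let $g$ be a stable $J_Y$-holomorphic map of genus zero and class $D_\ba$, and let $b_{ij}\ge0$ be the multiplicity of $E_{ij}$ in its cycle. The projection of this cycle to $X$ has multiplicity $a_{ij}+b_{ij}$ at $z_{ij}$. So it meets $\Lambda_i$ at these points with total multiplicity at least $s_i$. By Lemma \ref{compact}, if $\eps$ is small enough, the projection is a simple sphere $f'$ close to some $f\in\cC(J)$, and $f$ is $F$-real whenever $f'$ is.

Near $z_i$ the curve $f'$ consists of smooth branches indexed by $p\in f^{-1}(z_i)$. Let $S_p\subset\{1,\dots,s_i\}$ be the set of $j$ such that the branch $p$ contains $z_{ij}$. Then $|S_p|\le d_p$, and
$$s_i+\sum_jb_{ij}=\sum_{f(p)=z_i}|S_p|\le\sum_{f(p)=z_i}d_p=s_i .$$
Hence all $b_{ij}=0$ and all $|S_p|=d_p$. In particular $g$ is the strict transform of $f'$, and so it is an immersed sphere. By the observation in step (1), $J_Y$ computes every $W(Y,D_\ba)$.

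Conversely, take $f\in\cC(J)$ and any subsets $S_p$ with $|S_p|=d_p$. Lemma \ref{local} with $Z_p=\sum_{j\in S_p}z_{ij}$ gives exactly one $f'$. So the curves counted by $W(Y,D_\ba)$ correspond bijectively to the following data:
\begin{itemize}
\item an $F$-real $f\in\cC(J)$;
\item subsets $S_p=S_{\overline p}$ of size $d_p$, for $p\in P(f)$, such that each $j$ belongs to exactly $a_{ij}$ of the $S_p$ with $f(p)=z_i$.
\end{itemize}
By Lemma \ref{sign}, the sign of such a curve is $W_\varphi(f)$, multiplied by $(-1)^{d_p}$ for each pair $p\ne\overline p$ over a real center.

\medskip
\noindent{\bf(4) Roots of unity.} Introduce variables $u_{ij}$ for $i\le r+m$, and let $e_d$ be the $d$-th elementary symmetric polynomial. Summing over the subsets in step (3) gives
\begin{equation}\label{genf}
\sum_\ba W(Y,D_\ba)\prod_{i=1}^{r+m}\prod_{j=1}^{s_i}u_{ij}^{a_{ij}}=\sum_{F\text{-real }f\in\cC(J)}W_\varphi(f)\prod_pQ_p .
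\end{equation}
Here $p$ runs over one point from each conjugation orbit in $P(f)$, chosen so that $f(p)=z_i$ with $i\le r+m$, and
$$Q_p=\begin{cases}e_{d_p}(-u_{i1}^2,\dots,-u_{is_i}^2)&\text{if $z_i$ is real and $p$ is not,}\\ e_{d_p}(u_{i1},\dots,u_{is_i})&\text{otherwise.}\end{cases}$$
Substitute $u_{ij}=\zeta_i^{\,j}$. These are the roots of $T^{s_i}-1$, so on them $e_d=0$ for $0<d<s_i$, and $e_{s_i}=(-1)^{s_i-1}$. If $z_i$ is real, then $s_i$ is odd, and squaring permutes these roots. So in both cases $Q_p=0$ whenever $d_p<s_i$.

Thus only the curves $f\in\cC^1(J)$ contribute to (\ref{genf}). For such a curve the point over a real center is real, and $\prod_pQ_p=(-1)^{l_1+\dots+l_m-m}$. Together with (\ref{one}), this proves (\ref{main}).

\medskip
\noindent{\bf(5) The case $n=0$.} Here $Y=X$ and $-DK_X=1$. By the Hodge index theorem, $K_X^2=1$ and $D=-K_X$. Write $X$ as $y^2=x^3+g_2(t)x+g_3(t)$, with real binary forms $g_2,g_3$ of degrees $4$ and $6$. All members of the pencil $|D|$ are reduced and irreducible. The nodal ones correspond to the simple roots of $4g_2^3+27g_3^2$. The cuspidal ones, which are not counted, correspond to the common roots of $g_2$ and $g_3$; these are simple roots of $g_3$ because $X$ is smooth.

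Replace $g_2$ by $\widetilde g_2=g_2+\delta h$, where $h$ is a generic positive definite quartic form and $\delta>0$ is small. The new surface has no cuspidal member, so it computes the Welschinger invariant by step (1). The real nodal members persist with their signs. No real singular member appears near a former real cusp, say $t=0$. Indeed, a real root of $4\widetilde g_2^{\,3}+27g_3^2$ satisfies $g_2<\widetilde g_2\le0$. This forces $t\ne0$ and $g_3(t)^2=O(|t|^3)$, which is impossible for small $t$. So the count has not changed, and (\ref{main}) holds. \qed

\begin{remark}
{\rm The parity of the $k_i$ enters only in step (4). For an even $k_i$, a pair of conjugate branches with $d_p=k_i/2$ has $Q_p=-2$ and survives the substitution. This agrees with the failure of invariance for even orders noted in \cite[Section 1]{Sh}.}
\end{remark}

\section{Examples}\label{s4}

Let $X=\PP^2$ and $\varphi=0$, and let $L$ be the class of a line. By adjunction, only the classes $D_\ba$ of non-negative arithmetic genus contribute to (\ref{main}).

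For $D=3L$, the array of ones contributes the usual invariant of cubics, which equals the number $\sum k_i$ of real points. The other relevant arrays differ from it by one entry $2$ and one entry $0$ in a single row $i\le r$. Each of them gives an exceptional class, with invariant $1$. For $k_i\ge3$ their weights add up to $\sum_{j\ne j'}\zeta_i^{\,j-j'}=-k_i$. Hence
$$W(\PP^2,3L,(\bk,\bl))=\#\{i:k_i=1\}.$$
In the notation of \cite[Section 4]{Sh} this is $r_1$, whereas the value given there is $r_1-r_3$. Parity supports the former: for $\bk=(3,1,1,1,1,1)$ there are $12-3=9$ complex curves, so the invariant must be odd.

For $D=4L$ and one real arc of order $11$, the non-zero entries of a relevant array form one of the partitions
$$1^{11},\qquad 2\,1^9,\qquad 2^21^7,\qquad 2^31^5,\qquad 3\,1^8 .$$
Their total weights are $1,-11,44,-77,11$, and the known Welschinger invariants of these classes are $240,48,8,1,1$. So
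$$W(\PP^2,4L,((11),\emptyset))=240-528+352-77+11=-2 .$$
Thus at least two real rational quartics have contact $11$ with a generic real arc. As a check, the same weights applied to the complex numbers $620,96,12,1,1$ give $26$, the complex count found in \cite{MS}.

\end{document}
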